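# A Vector Field for Hyperbonodes, and a Short Proof of the Global Theorem on the Flecnodal Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uribe-Vargas proved that the flecnodal curve of a generic surface in real 3-space (Euclidean, affine or projective) crosses itself an odd number of times in each hyperbolic disc bounded by a parabolic curve. We give a short proof. Dividing the cubic part of the surface by the first and second fundamental forms produces a smooth vector field on the disc. Its zeros are the crossings in question, and it is transverse to the boundary. The statement then follows from the classical Poincaré–Hopf theorem.

## 1. Introduction

On a generic surface in 3-space, the *parabolic curve* separates the *elliptic domain*, where the surface is locally convex, from the *hyperbolic domain*, where it is saddle-shaped. Two asymptotic lines pass through each hyperbolic point. The points where one of them has at least 4-point contact with the surface form the *flecnodal curve*. The points where both do are the self-intersections of this curve, called *hyperbonodes*.

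Our subject is the main global theorem of Uribe-Vargas [5] (Theorem 1 below):

*The number of hyperbonodes inside a hyperbolic disc with parabolic boundary is odd.*

The original proof splits the flecnodal curve into left and right branches. It uses Platonova's normal form to locate these branches at the *godrons*, the points where the asymptotic line is tangent to the parabolic curve. It then removes godrons in pairs by moves on diagrams.

Shorter proofs were given by Kazarian and Uribe-Vargas [2, Theorem 1(a)] and by Craizer and Garcia [1, Proposition 7.5 and Corollary 7.6]. They count hyperbonodes as the singular points of the field of *Darboux directions*, the real zero lines of a projectively invariant cubic form. The idea of applying the Poincaré–Hopf theorem to the hyperbolic domain is theirs. For closed surfaces, a relation between such points and the Euler characteristic had been found earlier by Panov [4].

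That approach has several steps. One constructs the invariant cubic form and rescales it, because it has a pole along the parabolic curve. One extends its real zero line to that curve, where the form has a double root, and even a triple root at the godrons. One then computes the index of this line field at a hyperbonode and applies Poincaré–Hopf for line fields.

We replace these steps by one linear equation. Write the surface at a point as $z=Q+C+\cdots$, with $Q$ quadratic and $C$ cubic in orthonormal coordinates $x,y$, and solve

$$C=(x^2+y^2)(V_1x+V_2y)+Q\cdot(\text{a linear form}).$$

The key fact is the following (Theorem 2):

*The vector field $V=(V_1,V_2)$ is smooth across the parabolic curve and transverse to it. Its components along the two asymptotic directions are the equations of the two branches of the flecnodal curve.*

Transversality reduces to the inequality $3a^2+b^2>0$. No cubic equation is solved, no limit is taken at the boundary, and the godrons need no separate treatment. The field $V$ depends on an auxiliary metric, but its zeros in the hyperbolic domain and their indices do not.

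Section 2 fixes the terminology and the genericity hypotheses. Section 3 defines $V$ and states the results, and Section 4 contains their proofs.

## 2. Tangential singularities of smooth surfaces

Let $S$ be a smooth surface immersed in $\mathbb{RP}^3$. This covers surfaces in $\mathbb R^3$, since the points to be counted are defined by contact with lines. We give $\mathbb{RP}^3$ its round metric and co-orient $S$, locally if necessary.

**Adapted charts.** For $p\in S$, take an orthonormal basis $e_0,\dots,e_3$ of $\mathbb R^4$ such that $p=[e_0]$ and $e_0,e_1,e_2$ span the projective tangent plane at $p$. Consider the affine chart

$$(x,y,z)\mapsto[e_0+xe_1+ye_2+ze_3],$$

with the sign of $e_3$ chosen so that $\partial_z$ gives the co-orientation. In this chart $S$ is locally a graph

$$z=f(x,y)=Q(x,y)+C(x,y)+O_4,$$

where $Q$ and $C$ are homogeneous of degrees 2 and 3, and $O_n$ denotes terms of order at least $n$. The metric on $T_pS$ is $I=x^2+y^2$.

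Two such charts at $p$ differ by an orthogonal change of $(x,y)$, so $I$, $Q$ and $C$ are well-defined forms on $T_pS$. They depend smoothly on $p$, because the basis can locally be chosen to do so. Reversing the co-orientation changes the signs of $Q$ and $C$.

**The parabolic curve.** A point of the graph is *elliptic*, *parabolic* or *hyperbolic* according as

$$\Delta=f_{xx}f_{yy}-f_{xy}^2$$

is positive, zero or negative there. A *hyperbolic disc* is a closed disc in $S$ whose interior points are hyperbolic and whose boundary is a Jordan curve of parabolic points.

**The flecnodal curve.** For a non-zero vector $w\in T_pS$ we have $f(tw)=Q(w)t^2+C(w)t^3+\cdots$. The tangent line with direction $w$ is *asymptotic* if $Q(w)=0$. It has at least 4-point contact with $S$ exactly when $Q(w)=C(w)=0$.

Near a hyperbolic point, choose smooth unit vector fields $u,v$ along the two asymptotic directions, and put

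$$\alpha=C(u),\qquad \beta=C(v).$$

The two branches of the flecnodal curve are $\alpha=0$ and $\beta=0$. The hyperbonodes are the solutions of $\alpha=\beta=0$.

**General position.** Of the usual properties of a generic surface, Theorem 1 needs only two.

**(P)** At every parabolic point, $d\Delta\ne0$.

**(F)** Zero is a regular value of $\alpha$, of $\beta$ and of the map $(\alpha,\beta)$.

By (P), the parabolic curve is smooth. Moreover $Q$ has rank one along it, since $Q=0$ would give $\Delta=O_2$. By (F), the branches of the flecnodal curve are smooth and cross transversely at the hyperbonodes.

Both conditions are generic by Thom's transversality theorem. Condition (P) is transversality to the sets of 2-jets $\{Q=0\}$ and $\{\operatorname{rank}Q=1\}$, of codimensions 3 and 1. Condition (F) is transversality to the sets of hyperbolic 3-jets given locally by $\alpha=0$, by $\beta=0$ and by both equations. These equations are regular because the linear map $C\mapsto(C(u),C(v))$ is onto.

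## 3. Statement of results

**Theorem 1** (Uribe-Vargas [5]). *Every hyperbolic disc of a surface satisfying* (P) *and* (F) *contains an odd number of hyperbonodes.*

### 3.1. The vector field

**Division Lemma.** *If the binary quadratic form $Q$ is not a multiple of $I=x^2+y^2$, then every binary cubic form can be written uniquely as*

$$C=I\,\omega+Q\,\lambda, \tag{1}$$

*where $\omega$ and $\lambda$ are linear forms. They depend smoothly on $Q$ and $C$.*

*Proof.* The map $(\omega,\lambda)\mapsto I\omega+Q\lambda$ is linear between spaces of dimension four. Suppose $I\omega+Q\lambda=0$. Since $I$ is irreducible over $\mathbb R$ and does not divide $Q$, it divides the linear form $\lambda$. Hence $\lambda=0$, and then $\omega=0$. So the map is invertible, and smoothness follows from Cramer's rule. $\square$

**Definition.** On the open subset of a co-oriented surface where $Q$ is not a multiple of $I$, let $V$ be the vector field dual to $\omega$:

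$$\langle V,w\rangle=\omega(w)\qquad\text{for all }w\in T_pS.$$

Under (P), this open set contains all hyperbolic and parabolic points. The field $V$ is smooth, and it changes sign with the co-orientation.

**Theorem 2.** *Let $S$ be a co-oriented surface satisfying* (P).

*(a) The zeros of $V$ in the hyperbolic domain are the hyperbonodes. If* (F) *holds, these zeros are non-degenerate.*

*(b) The field $V$ is non-zero and transverse to the parabolic curve at every parabolic point. It points out of the hyperbolic domain where $Q\geq0$, and into it where $Q\le0$.*

**Example.** The surface $z=\frac12y^2-x^2y+\frac{\rho}{2}x^4$ has a godron at the origin, and $\rho$ is the invariant studied in [5]. There, equation (1) reads

$$-x^2y=(x^2+y^2)(-y)+\tfrac12y^2\cdot 2y.$$

Thus $V=(0,-1)$ for every $\rho$. Since $\Delta=-2y+O_2$, this vector points into the elliptic domain.

### 3.2. Other hyperbolic domains

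Define the *index* of a hyperbonode to be the index of $V$ at that point. It does not depend on the co-orientation, because $V$ and $-V$ have equal indices in dimension two. Our argument also gives the stronger form of Theorem 1 proved in [1, 2].

**Theorem 3.** *Let $S$ satisfy* (P) *and* (F). *Let $H$ be the closure of a connected component of the hyperbolic domain, and suppose that $H$ is compact with parabolic (possibly empty) boundary. Then the indices of the hyperbonodes in $H$ add up to $\chi(H)$.*

**Remark.** This index agrees with the projectively invariant index of [1, 2]. Write tangent vectors as $Xu+Yv$. Then $Q$ is a multiple of $XY$, and $C\equiv\alpha X^3+\beta Y^3$ modulo $Q$. The Darboux direction is the real zero line of this last form, so it is spanned by $\beta^{1/3}u-\alpha^{1/3}v$. The map $(\alpha,\beta)\mapsto(\beta^{1/3},-\alpha^{1/3})$ is an orientation-preserving homeomorphism of the plane. By (2) below, $V$ has components $(\alpha,\beta)$ in the frame dual to $(u,v)$, which has the same orientation as $(u,v)$. The two indices are therefore equal.

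### 3.3. The godrons on the boundary

In [5], Theorem 1 is accompanied by a count of godrons. Our proof does not use this count, but we include it for completeness, with a standard winding argument.

A godron is *simple* if the angle between the asymptotic line and the parabolic curve, as a function along that curve, has a simple zero there. This is the generic case. Following [5], a simple godron is *positive* if the asymptotic half-lines entering the hyperbolic domain at nearby parabolic points are directed towards it. It is *negative* if they are directed away from it.

**Proposition 1** ([5]). *Suppose that* (P) *holds and that the godrons on the boundary of a hyperbolic disc are simple. Then the positive ones outnumber the negative ones by two. In particular, their total number is even and non-zero.*

## 4. Proofs of the theorems

**Preparatory result.** We use the classical Poincaré–Hopf theorem [3, §6]:

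*If a smooth vector field on a compact surface $M$ has isolated zeros and points outwards along $\partial M$, then the sum of its indices is $\chi(M)$. The index of a non-degenerate zero is $\pm1$.*

### 4.1. Proof of Theorem 2

*(a)* Evaluate (1) on the unit asymptotic vectors $u$ and $v$. On these vectors $I=1$ and $Q=0$, so

$$\langle V,u\rangle=\alpha,\qquad\langle V,v\rangle=\beta. \tag{2}$$

Thus $\alpha$ and $\beta$ are the components of $V$ in the smooth frame dual to $(u,v)$. Hence $V$ vanishes exactly where $\alpha=\beta=0$. Such a zero is non-degenerate exactly when $d\alpha$ and $d\beta$ are independent there, which (F) guarantees.

*(b)* At a parabolic point, rotate the adapted chart so that $Q=ky^2$, with $k\neq0$. Write $V=(a,b)$ at this point. By (1), there is a linear form $\mu$ with

$$f=ky^2+ax^3+bx^2y+y^2\mu(x,y)+O_4.$$

Therefore $f_{xx}=6ax+2by+O_2$, $\;f_{yy}=2k+O_1$ and $f_{xy}=O_1$, which gives

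$$\Delta=4k\,(3ax+by)+O_2.$$

By (P), $(a,b)\ne(0,0)$. Consequently

$$d\Delta(V)=4k\,(3a^2+b^2)$$

is non-zero and has the sign of $k$. Since the hyperbolic domain is $\{\Delta<0\}$, this proves (b). $\square$

### 4.2. Proof of Theorem 1

The hyperbolic disc $H$ is simply connected, hence co-orientable. The form $Q$ has rank one along the connected curve $\partial H$, so we can choose the co-orientation to make $Q\ge0$ there.

By Theorem 2, the field $V$ points outwards along $\partial H$, and its zeros in $H$ are the hyperbonodes. They are non-degenerate, so they are finite in number and each has index $\pm1$. The sum of these indices is $\chi(H)=1$. Hence their number is odd. $\square$

**Remark.** Without (F), the same argument shows that $V$ must vanish somewhere in $H$. Condition (P) alone thus forces a point of the disc at which both asymptotic lines have at least 4-point contact with $S$, however degenerate the godrons may be.

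### 4.3. Proof of Theorem 3

If $H$ is not co-orientable, replace it by its double cover of co-orientations, which is again an immersed surface. This doubles both the sum of the indices and the Euler characteristic. So we may assume that $V$ is defined on all of $H$.

By Theorem 2(b), along each boundary circle $V$ points either everywhere outwards or everywhere inwards. Glue an abstract disc to each circle of the second kind, and extend $V$ smoothly over it with isolated zeros. The extended field points out of the new disc, so its zeros there have total index 1. Each gluing therefore adds 1 both to the sum of the indices and to the Euler characteristic.

On the resulting surface the field points outwards along the whole boundary, and the Poincaré–Hopf theorem gives the required equality. $\square$

### 4.4. Proof of Proposition 1

Co-orient the disc $H$ as in §4.2. The eigenvalues of $Q$ with respect to $I$ are distinct throughout $H$. The eigenline of the smaller one is thus a smooth line field on $H$, and along $\partial H$ it is the asymptotic line. Since $H$ is simply connected, this line field is spanned by a unit vector field $e$.

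Orient $H$, and let $\theta$ be the angle from the positive tangent of $\partial H$ to $e$. As $e$ has no zero in $H$, the angle $\theta$ changes by $-2\pi$ in one circuit of $\partial H$. The godrons are the points where $\theta\in\pi\mathbb Z$, and $\theta'\neq0$ at each of them. So the godrons with $\theta'<0$ outnumber those with $\theta'>0$ by two.

Near a given godron, replace $e$ by $-e$ if necessary, so that we may take $\theta=0$ at the godron. The asymptotic half-line entering $H$ is directed by $e$ (forwards along $\partial H$) where $\theta>0$, and by $-e$ (backwards) where $\theta<0$. These half-lines point towards the godron exactly when $\theta'<0$. $\square$
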